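# Strange attractors in a generalized Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorenz–Haken laser equations with a saturable absorber of strength $\kappa$ are considered. A chaotic attractor in this model was reported numerically for relaxation times $\sigma=\varepsilon=1$. We prove, without computer assistance, that strange attractors exist for all relaxation times with $1/\sigma+2/\varepsilon\ge3$. This is exactly the range in which the model without absorber has no homoclinic orbit to the origin at any pumping. For every large $\kappa$, a set of pump values of positive measure gives an attractor with a Sinai–Ruelle–Bowen measure. The location of this set and the limiting one-dimensional return map are found explicitly.

## 1. Introduction

Irregular solutions of differential equations have been computed ever since the work of Lorenz [1], but proofs that a given system has a chaotic attractor remain rare. Computer-assisted proofs exist for the classical Lorenz system [2] and the Shimizu–Morioka system [3]; see [4] for recent work on symbolic dynamics. Analytic proofs are known for Lorenz-like equations with cubic terms [5, 6]. Sinai–Ruelle–Bowen (SRB) measures were recently obtained for some Rössler systems [7].

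The Lorenz equations also describe a single-mode laser [8]. There the classical attractor requires a field that decays much faster than the atomic variables. Chen [9] showed that the homoclinic orbit which starts the usual route to chaos exists for some pumping if and only if $1/\sigma+2/\varepsilon<3$. Here $\sigma$ and $\varepsilon$ are the relaxation times of polarization and inversion, in units of the field's relaxation time.

Chaos is nevertheless observed in lasers containing a saturable absorber [10]. Belokolos, Kharchenko and Kharchenko [11] added such an absorber to the Lorenz–Haken model. For $\sigma=\varepsilon=1$ they gave numerical evidence of period doubling and of a strange attractor. Further simulations appear in [12]. We know of no proof of chaos for this model anywhere in the range $1/\sigma+2/\varepsilon\ge3$.

In this paper we give a proof for that whole range. The solutions we construct are trains of pulses separated by intervals of weak field. Several tools come from earlier work. The pendulum approximation at large pumping is classical [13], and return maps for pulse trains of the Lorenz system were derived formally in [14]. We use Fenichel's theory [15] and the theorem of Wang and Young [16, 17], which were combined for forced relaxation oscillators in [18]. The new part is the analysis of the absorber, which produces a fold in the return map.

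Section 2 describes the model and states the result. Section 3 treats the motion near the unstable zero-field states. Section 4 analyses a pulse and derives the return map. Section 5 establishes the chaotic regime, and Section 6 contains the conclusions.

## 2. Model

The system of [11] is

$$\dot x=-x+y-\kappa\varphi(x),\qquad \sigma\dot y=-y+xz,\qquad \varepsilon\dot z=r-z-xy,\qquad \varphi(x)=\frac{x}{1+x^2}. \tag{1}$$

It is symmetric under $(x,y,z)\mapsto(-x,-y,z)$. For $\kappa=0$ it is the Lorenz system with Prandtl number $\sigma$ and geometric factor $\sigma/\varepsilon$. Put

$$c=1/\sigma,\quad b=1/\varepsilon,\quad q=bc,\quad \gamma=c+2b-3,\quad K=\tfrac43(b+2c).$$

**Theorem.** *Let $\sigma,\varepsilon>0$ and $\gamma\ge0$. For every sufficiently large $\kappa$ there is a set $\mathcal R_\kappa$ of positive Lebesgue measure such that, for $r\in\mathcal R_\kappa$, system (1) has a compact attractor carrying an ergodic SRB measure. Moreover:*

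1. *The measure has a positive Lyapunov exponent, positive Kolmogorov–Sinai entropy and Hausdorff dimension strictly between 2 and 3. It gives the time averages for a set of initial conditions of positive volume.*
2. *On the attractor, successive pulses of $x$ alternate in sign if $b+c\le3$ and keep their sign if $b+c>3$.*
3. *As $\kappa\to\infty$, uniformly on $\mathcal R_\kappa$,*
$$r\sim\sigma\Big(\frac{3\kappa^2}{64\,\sigma\varepsilon\gamma}\Big)^{2/3}\quad(\gamma>0),\qquad r\sim\frac{3\sigma}{32}\Big(\frac{\kappa^3\log\kappa}{\sigma+2\varepsilon}\Big)^{1/2}\quad(\gamma=0).$$

The case $\sigma=\varepsilon=1$ of [11] has $\gamma=0$.

To prepare the proof, set $R=cr$, $Z=cz$, $g=x+\kappa\varphi$ and $v=\dot x$. Then

$$v=y-g,\qquad \dot y=-cy+xZ,\qquad \dot Z=b(R-Z)-qxy.$$

Without pumping and losses this is a pendulum, with first integrals

$$u=Z+\tfrac12qx^2,\qquad D=y^2-ux^2+\tfrac14qx^4,\qquad B^2=Z^2+qy^2=u^2+qD.$$

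In the full system, differentiation gives

$$\begin{aligned}
\dot v&=A-\kappa\varphi'v, & A&=xZ-cg-(c+1)v,\\
\dot u&=b(R-u)-h, & h&=q(1-\tfrac b2)x^2+q\kappa x\varphi,\\
\dot D&=2\kappa x\varphi Z+q\kappa x^3\varphi+Q, & Q&=-2cy^2+2x^2Z-b(R-u)x^2+q(1-\tfrac b2)x^4,\\
\tfrac{d}{dt}B^2&=2bZ(R-u)+Q_1, & Q_1&=bqx^2Z-2cqy^2.
\end{aligned}\tag{2}$$

We measure the depletion of the medium by $W=1-B/R$.

Let $L=\log\kappa$. Put $\vartheta=3/8$ if $\gamma=0$, $\vartheta=5/6$ if $b+c=3$, and $\vartheta=1/2$ otherwise. The first two cases are disjoint, since $b+c=3$ gives $\gamma=b>0$. Define scales $\omega$ and $\bar W$ by

$$\omega^3=\frac{3q\kappa^2}{64\gamma}\quad(\gamma>0),\qquad \omega^4=\frac{q\vartheta\kappa^3L}{32K}\quad(\gamma=0),\qquad \bar W=\frac{K\omega}{b\vartheta\kappa L}. \tag{3}$$

We work with $R/\omega^2$ close to 1 and write $\lambda=R/\kappa^2$, $\nu=\kappa/R$. For large $\kappa$,

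$$\omega^{5/4}\le\kappa\lesssim\omega^{3/2},\qquad \lambda,\nu\lesssim\omega^{-1/2},\qquad \bar W\lesssim\omega^{-1/4},\qquad \nu^3\ll\nu\bar W\asymp\frac1{\omega L}. \tag{4}$$

Implied constants never depend on $\kappa$. We fix a large integer $k$. An estimate holds "in $C^k$" if it also holds for all derivatives of order at most $k$ in the indicated variables.

## 3. Stability analysis

Near the invariant axis $x=y=0$ we use the variables $x$, $Y=y/\kappa$, $W$ and the time $s=t/\nu$. The equations become

$$\begin{aligned}
\lambda\,dx/ds&=Y-\varphi(x)-\lambda\nu x,\\
dY/ds&=-c\nu Y+x\sqrt{(1-W)^2-q\nu^2Y^2},\\
dW/ds&=-b\nu W+\nu^3Y^2\psi(Y,W,\nu),
\end{aligned}\tag{5}$$

where $\psi$ is analytic and even in $Y$. Thus the axis has one strongly attracting and one repelling direction.

**Lemma 1.** *On a fixed neighbourhood of the origin there are coordinates $(\xi,\eta,w)$, of class $C^k$ jointly in $(x,Y,W)$ and small $\lambda,\nu\ge0$, in which*

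$$\lambda\frac{d\xi}{ds}=-m\xi,\qquad \frac{d\eta}{ds}=a_0(w)\eta,\qquad \frac{dw}{ds}=-b\nu w.$$

*The function $m$ is close to 1. In $C^k$ with respect to the phase variables and $\log R$, we have $a_0=1-w+O(\lambda+\nu)$ and $w=W+O(\nu^3)$. At $\lambda=0$ we have $\xi=x-\varphi^{-1}(Y)$ and $\eta=Y(1+O(Y^2))$. The symmetry changes the signs of $\xi$ and $\eta$.*

*Proof.* Since $\varphi'(0)=1$, Fenichel's theorem [15] gives an attracting slow manifold $x=\chi(Y,W)$ and an invariant family of stable fibres. Both have any prescribed finite smoothness, including in the parameters, and can be chosen symmetric. Take $\xi=x-\chi$, and replace $(Y,W)$ by the coordinates of the base point of the fibre. These satisfy

$$dY/ds=Ya(Y,W),\qquad dW/ds=-b\nu W+\nu^3Y^2\psi,$$

with $a$ even in $Y$ and $a(0,W)=1-W+O(\lambda+\nu)$.

Extend $a$ and $\psi$ to all $W$ with bounded derivatives, keeping $a$ close to 1. Integrating along the backward orbit, define

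$$w=W-\nu^3\int_{-\infty}^0e^{b\nu s}Y^2\psi\,ds,\qquad \eta=Y\exp\Big(-\int_{-\infty}^0[a(Y,W)-a(0,w)]\,ds\Big).$$

Backward in time, $Y$ decays at a rate close to 1 while $W$ grows at rate $O(\nu)$. So for small $\nu$ the integrals converge together with the required derivatives. The new variables satisfy the stated equations with $a_0(w)=a(0,w)$.

Finally, treat the factor $\nu^3$ in (5) as an independent parameter. When it vanishes, the equation for $W$ decouples, $W$ is constant on fibres, and $w=W$. Smoothness in that parameter gives $w=W+O(\nu^3)$. ∎

Fix a small $\ell>0$ and consider two pieces of the plane $x=\ell$. The *entry section* $\Sigma$ lies near $Y=0$ and has coordinates $(\eta,W)$. The *exit section* lies near $\xi=0$ and has coordinates $(\xi,W)$. By Lemma 1 and $v=\kappa\lambda\,dx/ds$, on these sections we have respectively

$$\frac y\kappa=O(\lambda)+\eta\,\big(1+O(\lambda+|\eta|)\big),\qquad v=\frac{R\ell}{\kappa\varphi'(\ell)}\big(1-W+O(\lambda+\nu+|\xi|/\lambda)\big). \tag{6}$$

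Let an orbit enter with $W\asymp\bar W$ and $\log(1/|\eta|)\asymp L$. Then $\xi$ decays and $|\eta|$ grows. The orbit reaches the exit section if $\eta>0$, and its mirror image if $\eta<0$. The passage time $S$ satisfies

$$\int_0^Sa_0(we^{-b\nu s})\,ds=\log|\eta_{\rm out}/\eta|,$$

where $|\eta_{\rm out}|$ tends to a constant $\eta_0>0$. Since $a_0=1+O(\omega^{-1/4})$, we get $S=\log(\eta_0/|\eta|)+o(1)$. By (4), $\log w=\log W+o(\nu)$. Therefore

$$\log W_{\rm out}=\log W-b\nu\big[\log(\eta_0/|\eta|)+o(1)\big],\qquad \xi_{\rm out}=O(\kappa^{-N})\ \text{ for every }N. \tag{7}$$

Both estimates hold in $C^k$ with respect to $\log|\eta|$, $\log W$ and $\log R$. For the second, the variational equations bound each derivative by $(L/\lambda)^{O(1)}e^{-S/(2\lambda)}$.

## 4. Analysis of dynamical regimes

### 4.1. A single pulse

We allow complex data, so that Cauchy's inequalities will control derivatives. Put

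$$\bar v=\frac{\omega^2\ell}{\kappa\varphi'(\ell)},\qquad v_*=\sqrt{\kappa\omega},\qquad x_*=\sqrt{\kappa/\omega},\qquad M=\log\frac{\omega^{7/2}}{\kappa^{3/2}}\asymp L.$$

**Lemma 2.** *There is $\delta>0$ with the following property. For large $\kappa$, on the polydisc*

$$|R/\omega^2-1|,\quad|B_0/\omega^2-1|,\quad|v_0/\bar v-1|,\quad|y_1/v_*|\ <\ \delta$$

*there are holomorphic functions $B_1$ and $\Delta$ such that, with $W=1-B_0/R$,*

$$B_1=B_0-K\sqrt{B_0}+O(\kappa/\omega+\kappa|W|), \tag{8}$$

$$q\Delta=\tfrac14q\kappa^2-\tfrac{16}3\gamma B_0^{3/2}-8b(R-B_0)\sqrt{B_0}+2q\kappa M\sqrt{B_0}+O(\kappa\omega). \tag{9}$$

*For real arguments these functions are real, and $\partial\Delta/\partial y_1$ is positive and of order $v_*$. If also $\Delta=0$, the orbit starting at $(x,v,B)=(\ell,v_0,B_0)$ first returns to $x=\ell$ at $(y,B)=(y_1,B_1)$.*

*Proof.* We follow one arc forward from the initial point. We follow another backward from $(x,y,B)=(\ell,y_1,B_1)$, where for now $B_1$ is any number with $|B_1/\omega^2-1|<\delta$. The arcs will be joined on $y=0$.

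Fix a small $\delta_1$, and then a much smaller $\delta$. For $\ell\le x\le\delta_1\omega$ we use the real variable $x$ in place of time, and a prime denotes $d/dx$. As long as $|v|\lesssim\kappa+\omega x$ and $u$ has changed by $O(\kappa)$, we have

$$A=\alpha\,\omega^2x,\qquad|\alpha-1|\le1/20. \tag{10}$$

Steps 1 and 2 recover these two conditions from (10). By continuity, (10) then holds on the whole interval.

We compare both arcs with the pendulum separatrix $y=\pm y_s$, where $y_s=x\sqrt{B_j-qx^2/4}$. Here $j=0$ on the rising arc and $j=1$ on the falling arc.

*Step 1: the rising arc.* Let $\hat v>0$ solve

$$\hat v\hat v'=\omega^2x-\kappa\varphi'\hat v,\qquad\hat v(\ell)=\bar v.$$

The quantity $\beta=\kappa\varphi'\hat v/(\omega^2x)$ starts at 1 and never exceeds 1. Indeed, $\beta\le0$ for $x\ge1$, and wherever $\beta=1$ we have $\hat v'=0$ while $\varphi'/x$ is decreasing.

On $[\ell,1]$ we have $\hat v\le\omega x$. For $x\ge1$ we have $\hat v\ge\omega\sqrt{x^2-1}$. The identity $(\hat v+\kappa\varphi)'=\omega^2x/\hat v$ then gives

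$$\kappa/2\le\hat v+\kappa\varphi\le\kappa/2+\omega+\omega x\qquad(x\ge1).$$

Hence $\hat v\asymp\kappa+\omega x$ for $x\ge2$. The same identity gives $\int_\ell^2dx/\hat v\lesssim\kappa/\omega^2$.

The ratio $U=v/\hat v$ satisfies

$$U'=\frac{\omega^2x}{\hat v^2}\Big[\frac{\alpha-1}U-(U-1)\Big(\frac1U+1-\beta\Big)\Big].$$

On the circle $|U-1|=1/10$ we have $\operatorname{Re}(1/U)\ge10/11$ and $|1/U|\le10/9$, so $|U-1|$ decreases there. Thus $|U-1|\le1/10$ throughout. It follows that $\int|dt|\lesssim\kappa/\omega^2$ and $\int|h|\,|dt|\lesssim\omega$. Initially $u=B_0+O(\omega)$, so (2) yields, with $j=0$,

$$u=B_j+O(\kappa),\qquad|R-u|\lesssim|R-B_j|+\omega. \tag{11}$$

Integrating $(v+\kappa\varphi)'=A/v$ over $[1,2]$ gives $y(2)=\kappa/2+O(\omega)$. Hence

$$D|_{x=2}=\kappa^2/4+O(\kappa\omega). \tag{12}$$

For $x\ge2$, (2) gives $|D'|\lesssim\kappa\omega/x+\kappa+\omega x$. Therefore

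$$y^2-y_s^2=D+(u-B_0)x^2=O(\kappa^2+\kappa x^2).$$

Both $y=v+g$ and $y_s$ lie in a narrow sector about the positive axis, so $|y+y_s|\gtrsim\kappa+\omega x$. We obtain, with the upper signs,

$$y=\pm y_s+O(\kappa),\qquad v=\pm y_s+O(\kappa),\qquad|y|+\omega x\lesssim|v|. \tag{13}$$

For $x\ge\kappa/\omega$ this gives

$$\frac{x\varphi Z}{v}=\frac{\sqrt{B_0}}x\Big[1+O\Big(\frac1{x^2}+\frac{x^2}{\omega^2}+\frac\kappa{\omega x}\Big)\Big].$$

On $[2,\kappa/\omega]$ the left side is $O(\omega^2/\kappa)$. Consequently

$$\int_2^{\delta_1\omega}\frac{2\kappa x\varphi Z}v\,dx=2\kappa\sqrt{B_0}\log\frac{\omega^2}\kappa+O(\kappa\omega). \tag{14}$$

*Step 2: the falling arc.* Put $V=-v$ and $J=V-\kappa\varphi-(\ell-y_1)$. Then $J(\ell)=0$ and $J'=A/V$. While $|J+\kappa\varphi|\gtrsim v_*$, the smallness of $\delta$ lets us write

$$J'=\frac{\tilde\alpha\,\omega^2x}{J+\kappa\varphi},\qquad|\tilde\alpha-1|\le1/11.$$

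The argument of $J+\kappa\varphi$ lies between $0$ and $\arg J$. Hence $J$ enters the sector $|\arg J|\le1/5$ and cannot leave it. In this sector

$$|J|'\asymp\frac{\omega^2x}{|J|+\kappa/x}.$$

This gives $|J|\lesssim\omega x$. Integrating over $[x/2,x]$ then gives $|J|\asymp\omega x$ for $x\ge x_*$. The constants do not depend on $\delta$, so the assumed lower bound persists, and

$$|V|\asymp\kappa/x+\omega x,\qquad|y|\lesssim v_*+\omega x. \tag{15}$$

Thus $\int|dt|\lesssim L/\omega$, and (11) holds with $j=1$.

For $x\le x_*$ we have $|D'|\lesssim\omega^2x$, so $D=O(\kappa\omega)$. For $x\ge x_*$ we have $|D'|\lesssim\kappa\omega/x+\omega x$ and $|y-y_s|\gtrsim\omega x$. Using $y^2-y_s^2=D+(u-B_1)x^2$, we find that both $-y/y_s$ and $V/y_s$ equal

$$1+O\Big(\frac{x_*^2}{x^2}\Big(1+\log\frac x{x_*}\Big)+\frac\kappa{\omega^2}\Big)\qquad(x\ge x_*).$$

Together with (15), this proves (13) with the lower signs on the whole arc. The relative error has a bounded integral against $dx/x$, so

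$$\int_\ell^{\delta_1\omega}\frac{2\kappa x\varphi Z}V\,dx=2\kappa\sqrt{B_1}\log\frac\omega{x_*}+O(\kappa\omega). \tag{16}$$

*Step 3: joining the arcs.* By (11) and (13), the functions $Q/v$ and $Q_1/v$ differ from their separatrix values by $O(\kappa)$. Their integrals therefore differ by $O(\kappa\omega)$. The term $q\kappa x^3\varphi$ in (2) also contributes $O(\kappa\omega)$. So does $Q_1$ on the initial piece $\ell\le x\le2$, because $\kappa^3/\omega^2\lesssim\kappa\omega$.

For $x\ge\delta_1\omega$, use the variables $x/\omega$, $y/\omega^2$, $Z/\omega^2$ and the time $\omega t$. The system is then an analytic $O(1/\omega)$ perturbation of the pendulum. Each arc starts within $O(\kappa/\omega^2)$ of its separatrix, which meets $y=0$ transversally in bounded time. So each arc extends holomorphically to $y=0$, and the further errors in $D$ and in the integral of $Q_1$ are $O(\kappa\omega)$.

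On a separatrix, $x^2=(4B/q)\operatorname{sech}^2(\sqrt B\,t)$. Over either half of it,

$$q\int x^2dt=4\sqrt B,\qquad q^2\int x^4dt=\tfrac{32}3B^{3/2},\qquad q\int y^2dt=-q\int x^2Z\,dt=\tfrac43B^{3/2}.$$

Hence $\int Q_1\,dt=-KB^{3/2}$ and

$$\int Q\,dt=P(B):=-q^{-1}\big[\tfrac83\gamma B^{3/2}+4b(R-B)\sqrt B\big].$$

Mark the endpoints of the rising and falling arcs on $y=0$ by $+$ and $-$. From (11), (12), (14) and (16),

$$\begin{aligned}
D_+&=\kappa^2/4+P(B_0)+2\kappa\sqrt{B_0}\log(\omega^2/\kappa)+O(\kappa\omega),\\
D_-&=-P(B_1)-2\kappa\sqrt{B_1}\log(\omega/x_*)+O(\kappa\omega),\\
B_+&=B_0-\tfrac12K\sqrt{B_0}+O(\kappa/\omega+\kappa|1-B_0/R|),\\
B_-&=B_1+\tfrac12K\sqrt{B_1}+O(\kappa/\omega+\kappa|1-B_1/R|).
\end{aligned}$$

By Cauchy's inequality, $\partial B_-/\partial B_1=1+o(1)$. After decreasing $\delta$, the equation $B_-=B_+$ therefore has a unique holomorphic solution $B_1$, and it satisfies (8). Then $\Delta=D_+-D_-$ satisfies (9). Since $(B,D)$ are local coordinates on $y=0$, the arcs join when $\Delta=0$.

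*Step 4: the derivative.* Let the data be real. In the coordinates $(x,y,u)$ the divergence is $-(g'+b+c)$. The flux form equals $-V\,dy\wedge du$ on $x=\ell$ and $\frac12\,dD\wedge du$ on $y=0$. By Liouville's formula, the backward map $(y,u)\mapsto(D,u)$ along the falling arc has Jacobian

$$-2V(\ell)\exp\int(g'+b+c)\,dt,$$

where the integral is taken forward in time.

The arc lasts $O(L/\omega)$, so only the term $\kappa\varphi'$ matters. On $[\ell,x_*]$ we have $\kappa\varphi'/V=(\log V)'-A/V^2$, and $\int A\,V^{-2}dx=O(1)$ by (15). The remaining part of $\int\kappa\varphi'\,dt$ is also $O(1)$. The Jacobian is thus negative and of order $V(x_*)\asymp v_*$.

Replacing $u$ by $B$ on both sections multiplies the Jacobian by $1+o(1)$. Finally, $\partial\Delta/\partial y_1$ is minus this Jacobian divided by $\partial B_-/\partial B_1$. ∎

### 4.2. The return map

We identify $\Sigma$ with its mirror image.

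**Proposition 3.** *There are a parametrization $r=r_\kappa(\mu)$ and $\mu$-dependent coordinates $(n,\zeta)$ on $\Sigma$ in which the first return map converges, as $\kappa\to\infty$, to*

$$(n,\zeta)\mapsto(n-\log n+\mu-\zeta,\ 0). \tag{17}$$

*The convergence is in $C^3$, jointly in $(n,\zeta,\mu)$, on compact subsets of $\{n>0\}$. On such sets $r_\kappa'\ne0$ and $r_\kappa\sim\sigma\omega^2$. The sign of $x$ changes between pulses exactly when $b+c\le3$.*

*Proof.* Put $\rho=R/\omega^2$. In Lemma 2, use (6) to express $v_0$ through the exit coordinates $(\xi,W)$, and $y_1$ through the entry coordinate $\eta$ of the returning point. The weak dependence of $y_1$ on $B_1$ is resolved by the implicit function theorem. By (7), the effect of $\xi$ is smaller than any power of $1/\kappa$, together with its derivatives, so we may compute at $\xi=0$.

This gives real functions

$$F(W,\rho,\eta)=\Delta,\qquad G(W,\rho,\eta)=1-B_1/R.$$

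Write $\hat\eta=\kappa\eta/v_*$. By (9) and Cauchy's inequalities,

$$qF=\tfrac14q\kappa^2-R^{3/2}\big[\tfrac{16}3\gamma(1-W)^{3/2}+8bW(1-W)^{1/2}\big]+2q\kappa M\sqrt{R(1-W)}+O(\kappa\omega) \tag{18}$$

in $C^k$ with respect to $(W,\rho,\hat\eta)$. Applying (8) on the smaller complex disc $|W|\le3\bar W$ gives

$$G=W+KR^{-1/2}+O\big(1/(\omega L)\big) \tag{19}$$

in $C^k$ with respect to $(W/\bar W,\rho,\hat\eta)$.

*A reference pulse.* Let $W_*=\tau\bar W$, with $\tau$ in a small fixed neighbourhood of 1. By (3) and (18), $4F(W_*,\rho,0)/\kappa^2$ converges in $C^k$ to $1-\rho^{3/2}$ if $\gamma>0$, and to $1-\tau\rho^{3/2}$ if $\gamma=0$. Hence $F(W_*,\rho,0)=0$ has a solution $\rho(\tau)$, converging to $1$ or to $\tau^{-2/3}$ respectively. Along this solution,

$$qF_W=8(b+c-3)R^{3/2}-q\kappa M\sqrt R+O(\kappa\omega+\omega^3\bar W),\qquad 0<F_\eta\asymp\kappa v_*.$$

If $b+c\ne3$, then $F_W$ has order $\omega^3$ and the sign of $b+c-3$. If $b+c=3$, then $\kappa^2\asymp\omega^3$ and $\omega^3\bar W\asymp\kappa\omega/L$, so $F_W$ is negative and of order $\kappa\omega L$. In all cases $F_W\ne0$, and therefore $d\rho/d\tau\ne0$.

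Along the same solution define

$$G_*=G(W_*,\rho,0),\qquad\eta_*=b\nu W_*\frac{F_W}{F_\eta},\qquad\mu=\log\frac{\eta_0}{|\eta_*|}-\frac1{b\nu}\log\frac{G_*}{W_*}.$$

Then $|\eta_*|\asymp(\omega/\kappa)^{3/2}/L$ if $b+c\ne3$, and $|\eta_*|\asymp(\kappa\omega)^{-1/2}$ if $b+c=3$. In each case

$$\log(1/|\eta_*|)=\vartheta L+O(\log L).$$

By (18), the $\tau$-derivatives of $\log|\eta_*|$ are bounded. Equations (3) and (19) now give, together with derivatives in $\tau$,

$$\mu=\vartheta L\big(1-\sqrt{\rho(\tau)}/\tau\big)+O(\log L).$$

The bracket converges to $1-\tau^{-1}$ or $1-\tau^{-4/3}$. So any compact interval of $\mu$ corresponds diffeomorphically to an interval of $\tau$ shrinking to 1, and the derivatives of $\tau(\mu)$ are bounded. Set $r_\kappa(\mu)=\sigma\omega^2\rho(\tau(\mu))$.

*Rescaling.* Write an entry point as $\eta=\eta_*n$, $W=G_*e^{b\nu p}$, with $n>0$. By (7) it exits at $W_{\rm out}=W_*e^{b\nu\hat p}$, where

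$$\hat p=p+\log n-\mu+o(1).$$

The exit is on the opposite side exactly when $\eta_*<0$, that is, when $b+c\le3$.

The next entry point $(n_+,p_+)$ is determined by

$$F(W_*e^{b\nu\hat p},\rho,\eta_*n_+)=0,\qquad G(W_*e^{b\nu\hat p},\rho,\eta_*n_+)=G_*e^{b\nu p_+}.$$

Here the increment of $W$ is $O(1/(\omega L))$, and that of $\hat\eta$ is $O(\omega/(\kappa L))$. By (18), the $W$-derivatives of $F$ are $O(\omega^3)$, and every derivative involving $\hat\eta$ is $O(\kappa\omega)$. On the other hand, $|F_W|\gtrsim\kappa\omega L$ and $F_{\hat\eta}\asymp\kappa\omega$. After division by $\eta_*F_\eta=b\nu W_*F_W$, Taylor's formula therefore turns the first equation into

$$\hat p+n_++O(\nu+\omega/\kappa)=0.$$

Since $G_*/W_*\to1$, (19) turns the second equation into $p_+=\hat p+o(1)$.

All these estimates persist under differentiation in the rescaled variables and in $\tau$. The implicit function theorem gives $(n_+,p_+)=(-\hat p,\hat p)+o(1)$ in $C^3$. With $\zeta=n+p$ this is (17). ∎

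The limiting one-dimensional law is

$$f_\mu(n)=n-\log n+\mu.$$

Its linear term carries the depletion from one pulse to the next. The logarithm describes the recovery while the absorber keeps the field weak. The two effects oppose each other and produce a fold at $n=1$.

The fixed point $e^\mu$ has multiplier $1-e^{-\mu}$. For each $\mu>-\log2$ and large $\kappa$, system (1) thus has a stable periodic pulse train. At $\mu=-\log2$ the limiting multiplier passes through $-1$.

## 5. Properties of the chaotic regime

An SRB measure is an invariant probability measure with a positive Lyapunov exponent whose conditional measures on unstable manifolds are absolutely continuous. We use the following result.

**Theorem (Wang and Young [16, 17]).** *Let $T^*_\mu(X,\zeta)=(\Phi_\mu(X,\zeta),0)$ be a $C^3$ family mapping a rectangle $I\times[-\zeta_0,\zeta_0]$ into its interior. Suppose that at $\mu=\mu_*$ the interval map $\Phi_\mu(\cdot,0)$ satisfies the following conditions.*

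- *(a) Its critical points are nondegenerate, and its Schwarzian derivative is negative elsewhere. All periodic orbits are repelling. The orbits of the critical values stay at positive distance from the critical set.*
- *(b) As $\mu$ varies, each critical value moves with a velocity different from that of the continued point having the same itinerary.*
- *(c) $\partial_\zeta\Phi\ne0$ at the critical points.*

*Then every family of embeddings sufficiently $C^3$-close to $T^*_\mu$, jointly in $(X,\zeta,\mu)$, has an SRB measure for a set of $\mu$ of positive Lebesgue measure.*

*Proof of the main theorem.* In the coordinate $X=e^{-n}$, the first component of (17) becomes

$$\Phi_\mu(X,\zeta)=e^{\zeta-\mu}X\log(1/X).$$

At $\zeta=0$ this is the Gompertz map. Its only critical point, $X=1/e$, is nondegenerate, and (c) holds. Its Schwarzian derivative is

$$-\frac{5/2-n}{X^2(1-n)^2},$$

which is negative for $n<5/2$. The other conditions do not depend on the coordinate, and we check them for $f_\mu$.

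The critical orbit begins with

$$n_1=1+\mu,\qquad n_2=2n_1-1-\log n_1,\qquad n_3=n_2-\log n_2+\mu.$$

At $\mu=-0.95$ we have $n_3>0.40>e^\mu$. At $\mu=-0.9$ we have $n_3<0.20<e^\mu$. So $n_3=e^{\mu}$ for some $\mu_*\in(-0.95,-0.9)$. At this value the critical point lands on the fixed point, whose multiplier is less than $1-e^{0.9}<-1$.

On this interval of $\mu$ we have $n_1\le0.1$ and $n_2>3/2$. Hence

$$\frac d{d\mu}(n_3-e^\mu)=\Big(1-\frac1{n_2}\Big)\Big(2-\frac1{n_1}\Big)+1-e^\mu<-\frac83+1<0.$$

This is condition (b).

The map $f_{\mu_*}$ sends $[0.04,2.4]$ into $[0.05,2.36]$. Let $I$ be the $X$-interval corresponding to $[0.04,2.4]$. For small $\zeta_0$ and $\mu$ near $\mu_*$, the rectangle is mapped into its interior.

Two iterates of $f_{\mu_*}$ take $[0.04,2.4]$ into the invariant interval $[n_1,n_2]$. By Singer's theorem [19, Theorem II.6.1], a non-repelling periodic orbit there would attract the critical point or an endpoint. All three land on a repelling fixed point, so no such orbit exists. This completes (a).

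The return map $T$ of the flow is an embedding. By Proposition 3, the Wang–Young theorem applies to it for every large $\kappa$. Let $\mathcal R_\kappa$ be the image under $r_\kappa$ of the resulting set of $\mu$. It has positive measure because $r_\kappa'\ne0$. The flow orbits through the maximal invariant set of the rectangle form a compact attractor. Assertions 2 and 3 follow from Proposition 3 and (3).

Since $\det DT\to0$, the Lyapunov exponents of the SRB measure satisfy $0<\Lambda_+<-\Lambda_-$. We may pass to an ergodic SRB component. Its basin has positive area and its entropy equals $\Lambda_+$; see [20]. By Young's formula [21], its Hausdorff dimension is $1+\Lambda_+/|\Lambda_-|$.

Undo the identification of mirror images, take an ergodic component, and suspend it with the smooth positive return time. The result is an ergodic SRB measure of (1). It has a positive exponent, positive entropy, a basin of positive volume, and dimension $2+\Lambda_+/|\Lambda_-|\in(2,3)$. ∎

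Closeness in $C^3$ is an open condition. For each such $\kappa$, strange attractors therefore also occur, for a positive measure set of $r$, at all relaxation times near the given pair. In particular this holds on a full neighbourhood of $\sigma=\varepsilon=1$.

## 6. Conclusions

A strong saturable absorber produces strange attractors in the Lorenz–Haken system for all relaxation times with $1/\sigma+2/\varepsilon\ge3$. This proves the existence of a chaotic regime in the setting studied numerically in [11]. It also extends it to the entire range in which the classical homoclinic route is absent. One limiting law, $n\mapsto n-\log n+\mu$, governs the pulse trains throughout that range.

The result is asymptotic in $\kappa$ and gives no explicit threshold. It does not certify the particular point $r=39$, $\kappa=11.5$ examined in [11]. Our attractors avoid the origin, and they are obtained on parameter sets of positive measure that are not claimed to be open. Whether the model has a robust Lorenz attractor at $\sigma=\varepsilon=1$ and moderate $\kappa$ is not settled here.
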